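\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\jb}{\mathbf j}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The mixed phase without vortex balls]{The Ginzburg-Landau energy
in the mixed phase: a proof without vortex balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Kachmar's formula for the ground
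state energy of a three dimensional superconductor in the range
$H_{C_1}\ll H\ll H_{C_2}$. The lower bound comes from integrating the
inequality $n^2\geq n$ for the winding number over all horizontal circles,
and then applying Plancherel's theorem. The upper bound comes from an
explicit test function.
\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^3$ be a bounded open set, occupied by a
superconductor with Ginzburg-Landau parameter $\kappa>0$. In a uniform
magnetic field of strength $H>0$ and direction $\beta=(0,0,1)$, a
configuration $(\psi,\Ab)$ has energy
\begin{equation}\label{eq-GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2
+\frac{\kappa^2}2(1-|\psi|^2)^2\Big)dx
+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2\,dx\,.
\end{equation}
The order parameter $\psi$ ranges over $H^1(\Omega;\C)$. The magnetic
potential $\Ab$ ranges over
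\[
\dot H^1_{\Div,\Fb}(\R^3)=\{\Ab:\ \Div\Ab=0,\ \Ab-\Fb\in\dot H^1(\R^3)\}\,,
\qquad \Fb(x)=\tfrac12(-x_2,x_1,0)\,,
\]
where $\dot H^1(\R^3)$ is the completion of $C_c^\infty(\R^3)$ for the
norm $\|\nabla\cdot\|_{L^2}$. We write $C_0(\kappa,H)$ for the infimum of
$\mathcal E$ over these configurations.

For large $\kappa$, vortices enter the sample at a field $H_{C_1}$ of
order $\ln\kappa/\kappa$, and superconductivity leaves the bulk at a field
$H_{C_2}$ of order $\kappa$. The range in between is the mixed phase. In
two dimensions its energy was computed by Sandier and Serfaty \cite{SS00};
see also \cite[Chapter~8]{SS}, and \cite{At,CK,SS12} for later
developments. In three dimensions, fields of the order of $H_{C_1}$ are
treated in \cite{BJOS}, and fields of the order of $H_{C_2}$ in \cite{FK}.
The intermediate range is covered by the following theorem, which Kachmar
\cite[Theorem~1.1]{K} proved for smooth $\Omega$.

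\begin{thm}\label{thm-main}
Let $H=H(\kappa)$ satisfy $\ln\kappa/\kappa\ll H\ll\kappa$ as
$\kappa\to\infty$. Then
\[
C_0(\kappa,H)=|\Omega|\,\kappa H\ln\sqrt{\frac\kappa H}\;\big(1+o(1)\big)\,,
\qquad\text{as }\kappa\to\infty\,.
\]
\end{thm}

Our purpose is to give an elementary proof of this theorem. It needs no
regularity of $\partial\Omega$, and for smooth domains it also gives an
explicit remainder (Remark~\ref{rem-rate}). Throughout the paper we put
\[
h=\kappa H\,,\qquad L=\ln\sqrt{\frac\kappa H}=\ln\frac\kappa{\sqrt h}\,.
\]
Since $L\leq\ln\kappa$ when $h\geq1$, the assumption on $H$ implies
\begin{equation}\label{eq-regime}
1\ll L\ll h\,,
\end{equation}
and this is all that we use. The energy density and the supercurrent of a
configuration are
\[
e=|(\nabla-ih\Ab)\psi|^2+\frac{\kappa^2}2(1-|\psi|^2)^2\,,\qquad
\jb=\IM\big(\overline\psi\,(\nabla-ih\Ab)\psi\big)\,.
\]
The proof also recovers the equidistribution of the energy found in
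\cite[Corollary~1.2]{K}, and shows that the supercurrent carries all of it
to leading order.

\begin{corol}\label{corol-main}
Let $H$ be as in Theorem~\ref{thm-main} and let $(\psi,\Ab)$ minimize
\eqref{eq-GL}. As $\kappa\to\infty$, both $(hL)^{-1}e\,dx$ and
$(hL)^{-1}|\jb|^2\,dx$ converge weakly to Lebesgue measure on $\Omega$.
\end{corol}

In \cite{K}, the lower bound starts from elliptic estimates for the
Ginzburg-Landau equations. These allow one to replace $\Ab$ by $\Fb$, up to
a gauge, in small cubes. The problem in a cube is reduced to one in a
square, and the sharp constant is then taken from \cite[Section~8.2]{SS}.
That step rests on the vortex ball construction of Jerrard \cite{J} and
Sandier \cite{Sa}, as do the other proofs known to us. None of these steps
is needed here.

The idea is as follows. Along a horizontal circle of radius $r$, the
circulation $T$ of $\jb+h\Ab$ is close to $2\pi$ times an integer, so
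$T^2\geq2\pi T$ up to a small error. When the center of the circle varies,
the mean of $T$ is close to the flux $\pi r^2h$. Hence the mean of $T^2$ is
at least about $2\pi^2r^2h$. We integrate this against $dr/r^3$, roughly
from $1/\kappa$ to $1/\sqrt h$, and obtain $2\pi^2hL$ per unit volume. By
Plancherel's theorem, the same integral is at most $2\pi^2\int|\jb|^2$ to
leading order.

The ingredients have a history. Lemma~\ref{lem-Pl} is a Fourier form, for
the planar logarithmic kernel, of the decomposition of the Coulomb
potential into balls due to Fefferman and de la Llave \cite{FL}, which was
generalized in \cite{HS}. Combining that decomposition with a particle
count in each ball is a familiar way to bound Coulomb energies from below
\cite{FL,B}; see also \cite{HL} for the relation between Coulomb energy and
number variance in discs. The estimate of $|\psi|$ on a circle in
Lemma~\ref{lem-circle} is standard, compare \cite[Lemma~2.3]{J}. What we
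have not found in the literature is the application of the decomposition to
winding numbers, as a substitute for the ball construction. For the upper
bound we use a periodic vortex lattice, as in \cite{SS00,K}. Ours is given
by Abrikosov's series \cite{Ab} with tent functions in place of the
Gaussians.

Section~\ref{sec-circ} contains the two lemmas on circulations. The upper
bound is proved in Section~\ref{sec-ub}. The lower bound is proved in
Section~\ref{sec-lb}, which ends with the proofs of Theorem~\ref{thm-main}
and Corollary~\ref{corol-main}.

\medskip
\noindent\textit{Remark on notation:}
\begin{itemize}
\item $c$ and $C$ stand for positive universal constants, not always the
same ones, and $a\ll b$ means $a/b\to0$.
\item $\|\cdot\|$ is the norm of $L^2(\R^3)$, and $x_\bot=(x_1,x_2)$ for
$x\in\R^3$.
\end{itemize}

\section{Circulation along horizontal circles}\label{sec-circ}

For $x\in\R^3$ and $r>0$, let $D(x,r)=\{x+(y,0):y\in\R^2,\ |y|<r\}$. Let
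$\gamma(x,r)$ be the boundary circle of this disc, oriented
counterclockwise, with unit tangent $\tau$. For a function $g$ and a vector
field $V$ on $\R^3$, put
\[
I_rg(x)=\int_{D(x,r)}g\,,\qquad
\Gamma_rV(x)=\oint_{\gamma(x,r)}V\cdot\tau\,ds\,.
\]
Both operators are convolutions with finite measures. They are therefore
defined almost everywhere and bounded on $L^2(\R^3)$. We have
\begin{equation}\label{eq-Stokes}
\|I_rg\|\leq\pi r^2\|g\|\,,\qquad
\Gamma_rV=I_r(\partial_1V_2-\partial_2V_1)\quad
\text{if }V\in H^1_{\rm loc}(\R^3;\R^3)\,,
\end{equation}
the second relation being Stokes' formula.

\begin{lem}\label{lem-Pl}
For all $V\in L^2(\R^3;\R^3)$, $\chi\in C_c^\infty(\R^3)$ and $r>0$,
\begin{align}
\Big|\int_{\R^3}\chi\,\Gamma_rV\,dx\Big|
&\leq\pi r^2\,\|\nabla\chi\|\,\|V\|\,,\label{eq-mean}\\
\int_0^\infty\|\Gamma_rV\|^2\,\frac{dr}{r^3}
&\leq2\pi^2\,\|V\|^2\,.\label{eq-square}
\end{align}
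\end{lem}

\begin{proof}
The Fourier transform of the indicator function of the unit disc in $\R^2$
is radial, so we may write $\int_{|y|<1}e^{-iy\cdot k}\,dy=m(|k|)$. By
\eqref{eq-Stokes},
\[
\widehat{\Gamma_rV}(\xi)=ir^2\,m(r|\xi_\bot|)\,
\big(\xi_1\widehat V_2(\xi)-\xi_2\widehat V_1(\xi)\big)
\]
for $V\in H^1$, and hence by density for $V\in L^2$. In particular,
\[
|\widehat{\Gamma_rV}(\xi)|\leq r^2|\xi_\bot|\,|m(r|\xi_\bot|)|\,
|\widehat V(\xi)|\,.
\]
As $|m|\leq\pi$, Parseval's formula gives \eqref{eq-mean}. For
$\xi_\bot\neq0$, a change of variable and Plancherel's theorem for the unit
disc give
\[
\int_0^\infty r^4|\xi_\bot|^2\,|m(r|\xi_\bot|)|^2\,\frac{dr}{r^3}
=\int_0^\infty|m(t)|^2\,t\,dt
=\frac1{2\pi}\int_{\R^2}|m(|k|)|^2\,dk
=\frac{(2\pi)^2\,\pi}{2\pi}=2\pi^2\,.
\]
Multiplying by $|\widehat V(\xi)|^2$ and integrating in $\xi$, we obtain
\eqref{eq-square}.
\end{proof}

The next lemma is the inequality $n^2\geq n$, with an error term that
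accounts for $|\psi|\neq1$.

\begin{lem}\label{lem-circle}
Let $(\psi,\Ab)$ be a configuration with $|\psi|\leq1$, and let
$r\geq1/\kappa$. For almost every $x$ such that $\gamma(x,r)\subset\Omega$,
the circulation
\begin{equation}\label{eq-T}
T_r(x)=\oint_{\gamma(x,r)}(\jb+h\Ab)\cdot\tau\,ds
\end{equation}
satisfies
\begin{equation}\label{eq-quant}
T_r(x)^2\geq2\pi T_r(x)-\frac C\kappa\oint_{\gamma(x,r)}e\,ds\,.
\end{equation}
\end{lem}

\begin{proof}
By mollification and Fubini's theorem, for almost every such $x$ the
restriction of $\psi$ to $\gamma=\gamma(x,r)$ is in $H^1(\gamma)$, with
derivative $\psi'=\tau\cdot\nabla\psi$, and that of $\Ab$ is in
$L^2(\gamma)$. Fix such a circle, and write $T=T_r(x)$ and
$Q=\kappa^{-1}\oint_\gamma e\,ds$.

Every real number $T$ satisfies
\[
T(2\pi-T)\leq2\pi\dist(T,2\pi\Z)\,.
\]
Indeed, the left side is at most $2\pi\min(T,2\pi-T)$ on $[0,2\pi]$ and is
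negative elsewhere. So it suffices to show that $\dist(T,2\pi\Z)\leq CQ$.

Put $\rho=|\psi|$ and $G=|\psi'-ih(\Ab\cdot\tau)\psi|$. Then
$|\rho'|\leq G$ and $\kappa(1-\rho^2)G\leq e$, so that
\begin{equation}\label{eq-Q}
\oint_\gamma(1-\rho^2)\,G\,ds\leq Q\,.
\end{equation}

Suppose first that $\rho\geq1/2$ on $\gamma$. Write $\psi=\rho e^{i\theta}$,
where $\theta$ increases by $2\pi n$ along $\gamma$ for some $n\in\Z$. Let
$w=\theta'-h\Ab\cdot\tau$. Then $\jb\cdot\tau=\rho^2w$ and
$|w|\leq G/\rho\leq2G$. By \eqref{eq-Q},
\[
|T-2\pi n|=\Big|\oint_\gamma(\rho^2-1)\,w\,ds\Big|\leq2Q\,.
\]

Suppose now that $\rho<1/2$ somewhere on $\gamma$. If $\rho\leq3/4$ on all
of $\gamma$, the potential term of $e$ gives
$Q\geq\pi r\kappa\,(7/16)^2\geq1/10$. Otherwise $\rho$ crosses the interval
$[1/2,3/4]$, and \eqref{eq-Q} gives
$Q\geq\int_{1/2}^{3/4}(1-t^2)\,dt\geq1/10$. In both cases,
$\dist(T,2\pi\Z)\leq\pi\leq10\pi Q$.
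\end{proof}

\section{Upper bound of the energy}\label{sec-ub}

In this section we bound $C_0(\kappa,H)$ from above by testing with a
lattice of straight vortex lines.

\begin{thm}\label{thm-ub}
If $0<H\leq\kappa$, then $C_0(\kappa,H)\leq|\Omega|\,h\,(L+C)$.
\end{thm}

\begin{proof}
Let $\delta=\sqrt{H/\kappa}\in(0,1]$, so that $L=\ln(1/\delta)$ and
$\kappa^2=h/\delta^2$. For $y\in\R^2$, put $\ab(y)=(-y_2,0)$ and
\[
f(y)=i\sum_{n\in\Z}(-1)^ne^{-i(2n+1)y_1}
\Big(1-\frac{|y_2-2n-1|}2\Big)_+\,,\qquad
u=\frac f{\max(|f|,\delta)}\,.
\]
These functions are locally Lipschitz, and
\[
u(y_1+\pi,y_2)=-u(y)\,,\qquad u(y_1,y_2+2)=-e^{-2iy_1}u(y)\,.
\]
It follows that the density
\[
p=|(\nabla-i\ab)u|^2+\frac1{2\delta^2}(1-|u|^2)^2
\]
is periodic, with a cell $K=[-\pi/2,\pi/2]\times[-1,1]$ of area $2\pi$.

Only the terms $n=0$ and $n=-1$ contribute on $K$, where
\[
f(y)=\sin y_1+iy_2\cos y_1\,.
\]
The only zero of $f$ in $K$ is the origin. With $z=y_1+iy_2$, we have
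$f=z+O(|y|^3)$ and $\nabla f=\nabla z+O(|y|^2)$. Hence, on
$K\setminus\{0\}$,
\[
c|y|\leq|f(y)|\leq|y|\,,\qquad
\Big|\frac{\nabla f}f-\frac{\nabla z}z\Big|\leq C|y|\,.
\]
The set $K\cap\{|f|\leq\delta\}$ has area at most $C\delta^2$, and
$p\leq C\delta^{-2}$ almost everywhere on it. On the rest of $K$ we have
$\delta<|y|<2$ and $u=f/|f|$. Since $|\IM(\nabla z/z)|=1/|y|$, we get there
\[
p=\Big|\IM\frac{\nabla f}f-\ab\Big|^2
\leq\Big(\frac1{|y|}+C|y|\Big)^2\leq\frac1{|y|^2}+C\,.
\]
Altogether, $\int_Kp\,dy\leq2\pi(L+C)$.

For $t\in K$, define on $\Omega$
\[
\psi_t(x)=e^{i\varphi_t(x)}\,u(\sqrt h\,x_\bot+t)\,,\qquad
\varphi_t(x)=\tfrac12hx_1x_2+\sqrt h\,t_2x_1\,.
\]
Then $h\Fb-\nabla\varphi_t=\big(\sqrt h\,\ab(\sqrt h\,x_\bot+t),0\big)$ and
$\curl\Fb=\beta$, so that
\[
C_0(\kappa,H)\leq\mathcal E(\psi_t,\Fb)
=h\int_\Omega p(\sqrt h\,x_\bot+t)\,dx\,.
\]
We average over $t\in K$. By periodicity, the right side becomes
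$h|\Omega|(2\pi)^{-1}\int_Kp\,dy$, which is at most $|\Omega|h(L+C)$.
\end{proof}

\section{Lower bound of the energy}\label{sec-lb}

The lower bound is local, and it applies to any configuration whose energy
has the right order of magnitude.

\begin{thm}\label{thm-lb}
Assume \eqref{eq-regime}. For each $\kappa$, let $(\psi,\Ab)$ be a
configuration with $|\psi|\leq1$, and suppose that
$E:=\mathcal E(\psi,\Ab)=O(hL)$ as $\kappa\to\infty$. Then, for every open
set $U\subset\Omega$,
\[
\liminf_{\kappa\to\infty}\frac1{hL}\int_U|\jb|^2\,dx\geq|U|\,.
\]
\end{thm}

\begin{proof}
Fix $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$, and set
\[
r_0=\frac L\kappa\,,\qquad r_1=\frac1{\sqrt{hL}}\,,\qquad
\text{so that}\quad\ln\frac{r_1}{r_0}=L-\frac32\ln L\,.
\]
For large $\kappa$ we have
$1/\kappa\leq r_0<r_1<\dist(\supp\chi,\partial U)$. With $T_r$ as in
\eqref{eq-T}, we will estimate from both sides the quantity
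\[
S=\frac1{2\pi^2}\int_{r_0}^{r_1}\int\chi\,T_r^2\,dx\,\frac{dr}{r^3}\,.
\]
Let $V$ equal $\jb$ in $U$ and $0$ elsewhere, and let
$g=h(\curl\Ab-\beta)\cdot\beta$. Since $|\psi|\leq1$, we have
$|\jb|^2\leq e$. Thus $\|V\|\leq\sqrt E$ and $\|g\|\leq\sqrt E$. For
$r\leq r_1$, Stokes' formula for $\Ab$ gives
\begin{equation}\label{eq-split}
T_r=\Gamma_rV+\pi r^2h+I_rg\qquad\text{a.e. on }\supp\chi\,.
\end{equation}

We first bound $S$ from below. Put $N=\|\chi\|+\|\nabla\chi\|$. By
\eqref{eq-split}, \eqref{eq-mean} and \eqref{eq-Stokes},
\[
\int\chi\,T_r\,dx\geq\pi r^2\Big(h\int\chi\,dx-N\sqrt E\Big)\,.
\]
By Fubini's theorem, $\int\chi(x)\oint_{\gamma(x,r)}e\,ds\,dx\leq2\pi rE$.
Integrating \eqref{eq-quant} against $\chi$, we therefore get, for
$r_0\leq r\leq r_1$,
\[
\int\chi\,T_r^2\,dx\geq2\pi^2r^2\Big(h\int\chi\,dx-N\sqrt E\Big)
-\frac{CrE}\kappa\,.
\]
We divide by $2\pi^2r^3$, integrate in $r$, and use $\kappa r_0=L$:
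\begin{equation}\label{eq-below}
S\geq\Big(L-\frac32\ln L\Big)\Big(h\int\chi\,dx-N\sqrt E\Big)-\frac{CE}L\,.
\end{equation}

Next we bound $S$ from above. By \eqref{eq-Stokes},
\[
\big\|\sqrt\chi\,(\pi r^2h+I_rg)\big\|
\leq\pi r^2\big(h\sqrt{|\Omega|}+\sqrt E\big)\,.
\]
Apply the triangle inequality in $L^2(\chi\,dx\,dr/r^3)$ to
\eqref{eq-split}, and use \eqref{eq-square} for the term $\Gamma_rV$. This
gives
\begin{equation}\label{eq-above}
\sqrt S\leq\|V\|+\frac{r_1}2\big(h\sqrt{|\Omega|}+\sqrt E\big)\,.
\end{equation}

Finally, $\sqrt E=O(\sqrt{hL})=o(h)$ and $L\to\infty$, by
\eqref{eq-regime}. So \eqref{eq-below} and \eqref{eq-above} read
\[
S\geq hL\Big(\int\chi\,dx+o(1)\Big)\,,\qquad
\sqrt S\leq\|V\|+O\big(\sqrt{h/L}\big)\,.
\]
Hence $\liminf\|V\|^2/(hL)\geq\int\chi\,dx$. The supremum of
$\int\chi\,dx$ over the allowed $\chi$ is $|U|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
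Theorem~\ref{thm-ub} gives $C_0(\kappa,H)\leq|\Omega|hL(1+o(1))$. For the
opposite inequality, choose $(\psi,\Ab)$ with
$\mathcal E(\psi,\Ab)\leq C_0(\kappa,H)+1$. Replacing $\psi$ by
$\psi/\max(1,|\psi|)$ increases neither term of $e$, so we may assume that
$|\psi|\leq1$. Since $\mathcal E(\psi,\Ab)=O(hL)$, Theorem~\ref{thm-lb}
applies with $U=\Omega$, and
\[
C_0(\kappa,H)+1\geq\int_\Omega e\,dx\geq\int_\Omega|\jb|^2\,dx
\geq|\Omega|\,hL\,\big(1+o(1)\big)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corol-main}]
A minimizer satisfies $|\psi|\leq1$, because otherwise the truncation above
would strictly lower its energy. Let $\nu_\kappa$ be either of the two
measures. Since $|\jb|^2\leq e$, Theorem~\ref{thm-ub} gives
$\limsup\nu_\kappa(\Omega)\leq|\Omega|$, and Theorem~\ref{thm-lb} gives
$\liminf\nu_\kappa(U)\geq|U|$ for every open $U\subset\Omega$. The
portmanteau theorem then yields the weak convergence.
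\end{proof}

\begin{rem}\label{rem-rate}
If $\partial\Omega$ is smooth, the same proof gives
\[
C_0(\kappa,H)=|\Omega|\,hL\,
\Big(1+O\Big(\frac{\ln L}L+\Big(\frac Lh\Big)^{1/3}\Big)\Big)\,.
\]
To see this, let $\eta=(L/h)^{1/3}$, which exceeds $r_1$ for large
$\kappa$. Take $U=\Omega$ and choose $\chi$ supported at distance at least
$\eta$ from $\partial\Omega$, with $\int\chi\,dx=|\Omega|-O(\eta)$ and
$N=O(\eta^{-1/2})$. Then $N\sqrt E=O(h\eta)$, so \eqref{eq-below} gives
$S\geq|\Omega|hL-O(h\ln L+hL\eta)$, while \eqref{eq-above} gives
$S\leq E+O(h)$. We apply this to the configuration chosen in the proof of
Theorem~\ref{thm-main} and combine it with Theorem~\ref{thm-ub}.
\end{rem}

\end{document}
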